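\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bU}{\mathbf U}
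\newcommand{\bJ}{\mathbf J}
\newcommand{\uz}{\underline z}
\newcommand{\txi}{\tilde\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\Pfof}[1]{\noindent{\bf Proof of #1:} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{On the smoothness of correlation functions\\
for the stochastic heat, KPZ and $\Phi^4_3$ equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For nonlinear stochastic heat equations with space-time white noise and
non-degenerate Lipschitz coefficients, we prove that every finite-dimensional
distribution is a $C^\infty$ function, in total variation, of the observation points,
as long as these are distinct. Conditional expectations given the exterior of an open
set are almost surely smooth inside it. For the KPZ equation, the multi-time densities
are smooth in all their variables. We also obtain smooth correlation functions and
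conditional expectations for the dynamical $\Phi^4_3$ model, composite fields included.
\end{abstract}

\section{Introduction.}

The solution of a heat equation driven by space-time white noise is nowhere
differentiable, and in two or more space dimensions it is not even a function. Its
correlation functions, which are the basic quantities in interface growth and in field
theory, are nevertheless expected to be smooth at distinct points, as they are in the
Gaussian case. We prove this in a strong form for several nonlinear equations.

Let $I=\R$, or $I=(0,1)$ with Dirichlet or Neumann conditions. Points of
$Q=(0,\infty)\times I$ are written $z=(t,x)$. We first study the system
\begin{equation}\label{eq:she}
Lu\ =\ b(u)+\sigma(u)\xi\,,\qquad L=\partial_t-\partial_x^2\,,
\end{equation}
where $\xi$ is an $\R^m$-valued white noise on $Q$ and the maps $b:\R^m\to\R^m$ and
$\sigma:\R^m\to\R^{m\times m}$ are Lipschitz. Let $\|\cdot\|_p$ be the norm of
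$L^p(\Omega)$. The initial datum $u_0$ is a measurable random function, independent of
$\xi$, and for each finite $p$ we require $\|u_0(x)\|_p\le Ce^{c|x|}$ with some $C,c$.
Denoting by $\Gamma$ the Green function of $L$, we read \eqref{eq:she} as
\begin{equation}\label{eq:mild}
u(z)=\int_I\Gamma\bigl(z,(0,y)\bigr)u_0(y)\,dy
+\int_Q\Gamma(z,z')\bigl(b(u(z'))\,dz'+\sigma(u(z'))\,\xi(dz')\bigr).
\end{equation}
Picard iteration (cf. \cite{sh,w}) gives a unique adapted solution whose moments grow
at most exponentially in $x$, uniformly for bounded $t$. The law of $(u,\xi)$ depends
only on that of $u_0$. The solution is continuous and, on compact subsets of $Q$,
\begin{equation}\label{eq:holder}
\|u(z)-u(z')\|_p\ \le\ C_p\,|z-z'|^{1/4}.
\end{equation}
Throughout, we assume that the noise is non-degenerate in the following sense:
\begin{equation}\label{eq:nondeg}
\text{for all }p<\infty,\quad z\mapsto\|\sigma(u(z))^{-1}\|_p
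\ \text{ is locally bounded on }Q.
\end{equation}
This holds if $\sigma^{-1}$ is bounded. It also holds in the \emph{KPZ case}, by which
we mean $m=1$, $I=\R$, $b=0$, $\sigma(u)=u$, and $u_0>0$ with $\|1/u_0(x)\|_p$ locally
bounded for all $p$ (see Appendix~\ref{app:comp}). Then $\log u$ is the Cole--Hopf
solution of the KPZ equation. Flat and Brownian initial profiles are covered.

For $n\ge1$, let $\cU_n$ be the open set of those $\uz=(z_1,\dots,z_n)\in Q^n$ whose
entries are pairwise distinct. Equal times are allowed. Let $\mu_{\uz}$ be the law of
$(u(z_1),\dots,u(z_n))$. Its regularity has been studied by Malliavin calculus, with the
following outcome.

\begin{theorem}\label{th:morien}{\rm\cite{bp,dkn,mo}}.
Let $I=(0,1)$ with Neumann conditions and $u_0=0$. Let $b,\sigma\in C_b^\infty$ with
$\sigma^{-1}$ bounded. Then the Fourier transform of $\mu_z$ decays faster than any
power, locally uniformly in $z\in Q$, so that $\mu_z$ has a smooth density $p_z$. If
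$m=1$, then $p_{t,x}(y)$ is H\"older continuous of order $1/2$ in $t$ and of every order
less than $1$ in $x$.
\end{theorem}

The first assertion follows by integration by parts from the uniform bounds on the
Malliavin derivatives and matrix in \cite[Section 4]{dkn}. The second one is Morien's
theorem \cite{mo}.

\begin{theorem}\label{th:chn}{\rm\cite{chn}}.
In the KPZ case with deterministic $u_0$, the measure $\mu_{\uz}$ has a smooth density
for each fixed $\uz\in\cU_n$ with $t_1=\dots=t_n$.
\end{theorem}

These results leave open whether the law is even once differentiable in the observation
points. We know of no improvement of Morien's exponents for general nonlinear equations.
The same question arises in Euclidean field theory. There, the Osterwalder--Schrader
axioms \cite{os} yield the analyticity of the correlations of the field itself. For
composite fields, smoothness was proved for the Liouville theory in \cite{oi} and very
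recently for the sine-Gordon measure in \cite{gp}, where \cite{oi} is named as the only
earlier proof known to the authors. These works concern equilibrium measures, not
space-time correlations of the dynamics.

Here are our results on \eqref{eq:she}.

\begin{theorem}\label{th:law}
For every $n$, the map $\uz\mapsto\mu_{\uz}$ is $C^\infty$ from $\cU_n$ to the Banach
space of finite signed measures with the total variation norm. For every Borel function
$f$ of polynomial growth, $\E f(u(z_1),\dots,u(z_n))$ is $C^\infty$ on $\cU_n$.
\end{theorem}

\begin{theorem}\label{th:weyl}
Let $W\subset Q$ be open and let $\cH_W$ be the $\sigma$-field generated by the
restrictions of $u$ and $\xi$ to $Q\setminus W$. For every Borel function $f$ of
polynomial growth, $z\mapsto\E[f(u(z))\,|\,\cH_W]$ has a version that is almost surely
$C^\infty$ on $W$.
\end{theorem}

\begin{theorem}\label{th:dens}
{\rm(a)} Under the hypotheses of Theorem~\ref{th:morien}, the function
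$(z,y)\mapsto p_z(y)$ is $C^\infty$ on $Q\times\R^m$.

\noindent{\rm(b)} In the KPZ case, and also for the narrow wedge datum $u_0=\delta_0$,
the vector $(\log u(z_j))_{j\le n}$ has a density $p(\uz;y)$ that is $C^\infty$ on
$\cU_n\times\R^n$.
\end{theorem}

In Theorems~\ref{th:law} and~\ref{th:weyl}, neither $b$, $\sigma$, $u_0$ nor $f$ has to
be differentiable. Theorem~\ref{th:weyl} is a nonlinear counterpart of Weyl's lemma: for
a Gaussian Markov field, the conditional mean solves a hypoelliptic equation in $W$,
whereas no closed equation is available here. Theorem~\ref{th:dens} replaces the
exponents of Theorem~\ref{th:morien} by $\infty$, and extends Theorem~\ref{th:chn} to
several times and to the dependence on $\uz$.

The three theorems come from one estimate. To move one observation point by $h$ while
the others stay fixed, we deform space-time near that point and let the deformation act
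unitarily on $L^2$. This is Hunziker's twist \cite{hu}. We take from \cite{j,jn} the way
it is used there for reduced densities of Coulomb eigenfunctions: each marked point is
moved separately, and the twist disappears from the integral by unitarity. In our
setting, unitarity means that the twisted noise is again white. We then repair the
equation by a small, compactly supported drift, which Girsanov's theorem removes. As a
result, the increment of a bounded local observable acts, inside correlations, like
$|h|^\delta$ times another bounded local observable. This is a finite difference form of
a Ward identity. It can be iterated, and $k$ iterations gain $|h|^{k\delta}$.

The approach of \cite{bp,chn,dkn,mo} differentiates the solution with respect to the
noise, and therefore consumes derivatives of the coefficients. Ours does not. Removing a
drift by a change of measure is a familiar coupling device (cf. \cite{h1,hm}), and
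differences of high order were applied to densities in \cite{dr}. What we need in
addition is that the drift be exactly local, and this is the content of
Proposition~\ref{p:corr}.

The method also applies to an equation that requires renormalization. In
Theorem~\ref{th:phi4} we show that, \emph{for the dynamical $\Phi^4_3$ model on the
torus, in or out of equilibrium, all space-time correlation functions of local fields
are $C^\infty$ at distinct points, and the analogue of Theorem~\ref{th:weyl} holds}.
Local fields include the solution and its renormalized square.

The set $\cU_n$ cannot be enlarged, and joint real analyticity is false
(Remark~\ref{r:sharp}). We do not know whether the laws are analytic in the space
variables alone, and we do not treat general subcritical equations.

Section~\ref{s:tools} contains the notation and derives smoothness from the Ward
property. Section~\ref{s:twist} establishes this property for \eqref{eq:she}.
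Theorems~\ref{th:law}, \ref{th:weyl} and~\ref{th:dens} are deduced in
Section~\ref{s:proof}, and Section~\ref{s:ext} deals with $\Phi^4_3$. Some elementary
verifications are postponed to Appendix~\ref{app:comp}, and the input from regularity
structures to Appendix~\ref{app:chart}.

\section{Basic tools and a regularity criterion.}\label{s:tools}

\subsection{Notation and basic tools.}

We write $B(z,a)$ for open Euclidean balls of space-time, $S_r$ for the open
$r$-neighbourhood of a set $S$, and $\Delta_h\phi=\phi(\cdot+h)-\phi$. A \emph{field}
is a measurable random function. For a field $H$, the notation $H=\cO(\eps)$ means that
$\|\sup|H|\|_p\le C_p\,\eps$ for every $p<\infty$. All $\sigma$-fields are completed,
and $\cF_t$ is generated by $u_0$ and by $\xi$ up to time $t$.

A white noise $\eta$ is a white noise \emph{for} a filtration $(\cG_t)$ if its part
before $t$ is $\cG_t$-measurable and its part after $t$ is independent of $\cG_t$. For
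predictable $H$ and $p\ge2$, the Burkholder--Davis--Gundy inequality then gives
\begin{equation}\label{eq:bdg}
\Bigl\|\int H\,d\eta\Bigr\|_p^2\ \le\ C_p\int\|H(z)\|_p^2\,dz\,.
\end{equation}
We denote by $H\eta$ the map $\phi\mapsto\int\phi H\,d\eta$ and set
$M_\eta(w)=b(w)+\sigma(w)\eta$. An equation between such objects holds almost surely on
each test function. In this sense, \eqref{eq:mild} implies $Lu=M_\xi(u)$.

We use Kolmogorov's criterion in the following form. If $p>16$ and a field $X$ on a fixed
disc satisfies $\|X(z)\|_p\le\eps$ and $\|X(z)-X(z')\|_p\le\eps|z-z'|^{1/8}$, then it has
a continuous version with $\|\sup|X|\|_p\le C\eps$. For a kernel $k$ supported in
$\{t\ge0,\ |z|\le1\}$, put
\[
[k]=\|k\|_{L^2}+\sup_{h\ne0}|h|^{-1/4}\|\Delta_hk\|_{L^2}.
\]
If $H$ is predictable and vanishes outside a fixed compact set, then \eqref{eq:bdg} and
Kolmogorov's criterion provide continuous adapted versions of $k*H$ and $k*(H\eta)$ with
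\begin{equation}\label{eq:conv}
\bigl\|\sup|k*H|\bigr\|_p+\bigl\|\sup|k*(H\eta)|\bigr\|_p\ \le\ C_p\,[k]\,\sup_z\|H(z)\|_p
\qquad(p>16).
\end{equation}

Let $G$ be the heat kernel of the whole space, extended by $0$ to $t\le0$. Fix a smooth
function $\zeta$ with values in $[0,1]$, supported in $B(0,1)$ and equal to $1$ near $0$.
For $0<r\le1$ we define $K_r$ and $R_r$ by
\begin{equation}\label{eq:kernels}
K_r(t,x)=G(t,x)\,\zeta(t/r^2,x/r)\,,\qquad LK_r=\delta_0+R_r\,.
\end{equation}
Both are supported in $\{t\ge0\}\cap B(0,r)$, and $R_r$ is a parabolic rescaling of the
smooth function $R_1$. In one space dimension, $R_r(t,x)=r^{-3}R_1(t/r^2,x/r)$, and the
classical $L^2$ estimates on $G$ give
\begin{equation}\label{eq:kernelbounds}
\int K_r(t,x)^2\,dx\le Ct^{-1/2},\qquad[K_r]+[R_r]\le Cr^{-5}.
\end{equation}

\subsection{Regularity from the Ward property.}

In this subsection, $(u,\xi)$ may be any pair of random distributions, and $Q$ may also
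be $(0,\infty)\times\T^3$, all balls being small in that case.

For $a>0$, fix a sequentially dense sequence $(e_i)$ in $C_c^\infty(B(0,a))$. The
\emph{data} of $(u,\xi)$ near $z$ are the random sequence
\[
D^a_z=\bigl(\langle u,e_i(\cdot-z)\rangle,\ \langle\xi,e_i(\cdot-z)\rangle\bigr)_{i\ge1}.
\]
For a ball $O$ with $\overline O\subset Q$, the \emph{exterior data} $Y_O$ are defined in
the same way from a dense sequence in $C_c^\infty(Q\setminus\overline O)$.

\begin{definition}
A family of random variables $V(z)$ is \emph{$a$-local} if, for each finite set $Z$ of
indices, there is one Borel function $f$ such that $V(z)=f(D_z^a)$ almost surely for all
$z\in Z$.
\end{definition}

A Borel function of countably many $a$-local families is $a$-local. So is a limit in
probability of such families, because one subsequence converges almost surely at all
points of $Z$. In particular, $a$-local families are $a'$-local for $a'>a$. If $u$ is
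continuous, then $u(z)$ is $a$-local for every $a>0$.

\begin{definition}\label{d:ward}
The pair $(u,\xi)$ has the \emph{Ward property} if the following holds for some
$\delta>0$. Let $N\ge1$ and $0<a<a'$. Let $O$ be a ball with $\overline O\subset Q$, and
$\cZ$ a compact set with $\overline{\cZ_{a'}}\subset O$. Then there is $C$ such that, for
all $h=(h_0,h')$ with time component $h_0\ge0$ and $0<|h|\le1/C$, all finite
$Z\subset\cZ$, and all Borel $F$ with $|F|\le1$, there is a Borel $F'$ with $|F'|\le1$
and
\begin{equation}\label{eq:ward}
\bigl|\E F(D^a_{z+h},Y_O)-\E F(D^a_z,Y_O)-|h|^\delta\,\E F'(D^{a'}_z,Y_O)\bigr|
\le C|h|^N\qquad(z\in Z).
\end{equation}
\end{definition}

\begin{theorem}\label{th:crit}
Assume the Ward property and let $V_1,\dots,V_n$ be $a$-local. Let $\cU$ be the set of
$\uz$ for which the closures of the balls $B(z_j,a)$ are disjoint and lie in $Q$.

\noindent{\rm(i)} The law of $(V_j(z_j))_{j\le n}$ is $C^\infty$ on $\cU$ in total
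variation.

\noindent Suppose moreover that all moments of the $V_j$ are locally bounded.

\noindent{\rm(ii)} For $f$ Borel of polynomial growth, $\E f((V_j(z_j))_j)$ is $C^\infty$
on $\cU$.

\noindent{\rm(iii)} For $W\subset Q$ open, $\E[V_1(z)|\cH_W]$ has a $C^\infty$ version on
$\{z:\overline{B(z,a)}\subset W\}$.
\end{theorem}

\Pf Let $\overline{B(z^0,a)}\subset O$ and let $\cZ$ be a small compact neighbourhood of
$z^0$. Given $k\ge1$, choose radii $a=a_0<\dots<a_k$ with
$\overline{\cZ_{a_k}}\subset O$, and $N\ge k\delta$. For $z$ near $z^0$ and $h$ small with
$h_0\ge0$, apply \eqref{eq:ward} $k$ times with $Z=\{z,z+h,\dots,z+kh\}$. Starting from
$F_0=F$, we get functions $|F_i|\le1$ such that the
$\phi_i(z')=\E F_i(D^{a_i}_{z'},Y_O)$ satisfy
$\Delta_h\phi_i=|h|^\delta\phi_{i+1}+O(|h|^N)$ on $Z$. Hence
\begin{equation}\label{eq:diff}
\bigl|\Delta_h^k\,\E F(D_z^a,Y_O)\bigr|\ \le\ C_k\,|h|^{k\delta}\sup|F|\,,
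\end{equation}
the differences acting on $z$.

Let $\uz^0\in\cU$ and fix $j$. Take for $O$ a ball centred at $z_j^0$ with radius slightly
larger than $a$. For $\uz$ near $\uz^0$, the $V_l(z_l)$ with $l\ne j$ are Borel functions
of $Y_O$. By \eqref{eq:diff}, the $k$-th difference of the law in the variable $z_j$ has
total variation at most $C_k|h|^{k\delta}$. This covers every positive coordinate
direction, so (i) follows from Lemma~\ref{l:diff}.

For (ii), truncate $f$ at height $|h|^{-\delta/2}$. The discarded part contributes
$O(|h|^N)$ for every $N$. The $k$-th differences are thus $O(|h|^{k\delta/2})$, and
Lemma~\ref{l:diff} applies again.

For (iii), take $\overline O\subset W$, so that $\cH_W\subset\sigma(Y_O)$. Then
\[
\bigl\|\Delta_h^k\,\E[V_1(z)|\cH_W]\bigr\|_1\ \le\
\sup_{|\psi|\le1}\bigl|\Delta_h^k\,\E[V_1(z)\cdot\psi(Y_O)]\bigr|\ \le\ C_k|h|^{k\delta/2}
\]
by the same truncation. So the conditional expectation is $C^\infty$ with values in
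$L^1(\Omega)$, and the last assertion of Lemma~\ref{l:diff} gives the smooth version.\fin

\section{Twisted noise and the Ward property.}\label{s:twist}

We now prove the Ward property for the solution of \eqref{eq:she}.

\subsection{Framework.}\label{ss:frame}

Fix $a,a',O,\cZ$ as in Definition~\ref{d:ward}, and put $Y=Y_O$ and
$r=\min(1,(a'-a)/12)$. For $z\in\cZ$, let
\[
B_j=B(z,a+jr),\qquad0\le j\le12.
\]
We use two smooth cut-off functions with values in $[0,1]$, both translates by $z$ of
fixed functions. The first one, $\chi$, equals $1$ on $B_7$ and is supported in $B_8$.
The second one, $\theta$, equals $1$ on $B_4$ and is supported in $B_5$. The vector $h$
has $h_0\ge0$ and is small; in particular $|h|<r$. No constant below depends on
$z\in\cZ$, on $h$, or on $F$.

\subsection{Heuristic.}

This subsection only motivates the construction. We look for a field $v$ that is close
to $u$, equals $u$ away from $z$, and can be regarded as a solution in two ways. First,
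$v$ should solve the equation, up to a small drift, for a white noise $\txi$ that equals
$\xi(\cdot+h)$ near $z$ and $\xi$ far from $z$. Then $v$ near $z$ is a sample of $u$ near
$z$, up to a Girsanov weight $\cE_1$. Second, $v(\cdot-h)$ is driven near $z$ by the
original noise, so it can be glued into $u$. Then the same piece of $v$ is a sample of $u$
near $z+h$, up to a weight $\cE_2$. The exterior is the same in both cases. Hence moving
an observable by $h$ changes its correlations by an insertion of the small factor
$\cE_2-\cE_1$. The argument can be repeated provided this factor is local.

\subsection{Hunziker's twist of the noise.}\label{ss:twist}

For small $h$, the map $\Phi(z')=z'+\chi(z')h$ is a diffeomorphism of space-time that
equals the identity outside $B_8$. We define a unitary operator on $L^2$ and a new white
noise by
\begin{equation}\label{eq:twist}
U\phi=|\det D\Phi^{-1}|^{1/2}\,\phi\circ\Phi^{-1},\qquad\txi(\phi)=\xi(U\phi).
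\end{equation}
Thus $\txi=\xi(\cdot+h)$ on $B_7$, and $\txi=\xi$ off the support of $\chi$. Let $\cG_t$
be generated by $u_0$ and by $\txi$ up to time $t$. Then $\txi$ is a white noise for
$(\cG_t)$.

\begin{lemma}\label{l:filt}
We have $\cF_t\subset\cG_t\subset\cF_{t+h_0}$. Let $H$ be square integrable. If $H$ is
$\cF$-predictable, or if it is $\cG$-predictable and vanishes outside $B_7$, then $UH$ is
$\cF$-predictable and $\int H\,d\txi=\int UH\,d\xi$.
\end{lemma}

\Pf The map $\Phi$ increases the time coordinate by an amount in $[0,h_0]$. Hence
$\{s\le t\}\subset\Phi(\{s\le t\})\subset\{s\le t+h_0\}$, which gives the inclusions. By
density, it suffices to treat $H=X\phi$, where $\phi\in L^2$ vanishes before some time $s$
and $X$ is bounded and measurable at time $s$. In the first case, $X$ is
$\cF_s$-measurable and $U\phi$ vanishes before $s$. In the second case, $X$ is
$\cF_{s+h_0}$-measurable and $U\phi=\phi(\cdot-h)$ vanishes before $s+h_0$. Each time,
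both integrals equal $X\xi(U\phi)$.\fin

From now on, $\eta$ stands for $\xi$ with the filtration $\cF$, or for $\txi$ with the
filtration $\cG$.

\begin{definition}
An \emph{$\eps$-modification for $\eta$} is a pair $(w,g)$ of continuous adapted fields
on $Q$ with $Lw=M_\eta(w)+g$, such that $w-u$ and $g$ are $\cO(\eps)$ and vanish outside
$B_{10}$.
\end{definition}

\subsection{Local correction of approximate solutions.}

The heat equation spreads any defect instantly. To keep the correction local, we run
Picard's iteration with kernels of shrinking range, and collect the truncation errors in
a drift.

\begin{proposition}\label{p:corr}
Let $w$ and $g_0$ be continuous adapted fields with locally bounded moments, and
\[
Lw=M_\eta(w)+g_0-\nu.
\]
Assume that $\nu$ is supported in a compact set $S\subset B_8$, and that $K_r*\nu$ and
$R_r*\nu$ are continuous, adapted and $\cO(\eps)$. Then there are continuous adapted fields
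$\hat w,g$ with $L\hat w=M_\eta(\hat w)+g$, such that $\hat w-w$ and $g-g_0$ are
$\cO(\eps)$ and vanish outside $S_{2r}$.
\end{proposition}

\Pf Put $w_0=w$, $\nu_0=\nu$, $r_j=2^{-j}r$, and define
\begin{equation}\label{eq:scheme}
w_{j+1}=w_j+K_{r_j}*\nu_j,\qquad g_{j+1}=g_j+R_{r_j}*\nu_j,\qquad
\nu_{j+1}=M_\eta(w_{j+1})-M_\eta(w_j).
\end{equation}
By \eqref{eq:kernels} and the stochastic Fubini theorem, $Lw_j=M_\eta(w_j)+g_j-\nu_j$ for
all $j$. Since $\nu_{j+1}$ vanishes where $w_{j+1}=w_j$, the increments of step $j$ are
supported within distance $r_0+\dots+r_j<2r$ of $S$.

Let $p>16$ and $d_j(t)=\sup_x\|(w_{j+1}-w_j)(t,x)\|_p^2$. The Lipschitz property,
\eqref{eq:bdg} and the first bound in \eqref{eq:kernelbounds} give, with $C$ independent
of $j\ge1$,
\[
d_j(t)\le C\int_0^t(t-s)^{-1/2}d_{j-1}(s)\,ds,\qquad d_0\le C\eps^2.
\]
Only a bounded time interval is involved, so $d_j\le C^{j+1}(j!)^{-1/2}\eps^2$. By
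\eqref{eq:conv} and the second bound in \eqref{eq:kernelbounds},
\[
\bigl\|\sup|w_{j+1}-w_j|\bigr\|_p+\bigl\|\sup|g_{j+1}-g_j|\bigr\|_p
\ \le\ 2^{5j}C^{j+1}(j!)^{-1/4}\eps.
\]
This is summable. Hence $w_j-w$ and $g_j-g_0$ converge uniformly, $\nu_j$ tends to $0$ on
each test function, and the limits have the stated properties.\fin

We use this proposition twice.

\begin{proposition}\label{p:twisted}
With $\eps=|h|^{1/18}$, there is an $\eps$-modification $(v,g^1)$ for $\txi$.
\end{proposition}

\Pf The field $u$ is $\cG$-adapted. Let $H$ be the product of $\sigma(u)$ with a smooth
cut-off, again translated by $z$, that is supported in $B_8$ and equals $1$ on the support
of $\chi$. By Lemma~\ref{l:filt}, we have $Lu=M_{\txi}(u)-\nu$ with $\nu=H\txi-H\xi$.

Let $k$ be $K_r$ or $R_r$. By \eqref{eq:conv}, $k*\nu$ is continuous and $\cG$-adapted.
Writing $k_{z'}=k(z'-\cdot)$ and using Lemma~\ref{l:filt} again,
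\[
(k*\nu)(z')=\int\Bigl(H\,(U-1)k_{z'}+(H\circ\Phi^{-1}-H)\,Uk_{z'}\Bigr)\,d\xi.
\]
A mollification of $k_{z'}$ at scale $\lambda$ is within $C\lambda^{1/4}$ of $k_{z'}$ in
$L^2$, and has $C^1$ norm at most $C\lambda^{-2}$. Taking $\lambda=|h|^{4/9}$, we get
\[
\|(U-1)k_{z'}\|_{L^2}\le C\bigl(\lambda^{1/4}+|h|\lambda^{-2}\bigr)\le C|h|^{1/9}.
\]
With \eqref{eq:holder} and \eqref{eq:bdg}, this yields $\|(k*\nu)(z')\|_p\le C|h|^{1/9}$.
On the other hand, \eqref{eq:bdg} for each of the two noises bounds
$\|(k*\nu)(z')-(k*\nu)(z'')\|_p$ by $C|z'-z''|^{1/4}$. The geometric mean of the two bounds
is $C\eps|z'-z''|^{1/8}$, so $k*\nu=\cO(\eps)$ by Kolmogorov's criterion. We conclude by
Proposition~\ref{p:corr} with $w=u$ and $g_0=0$.\fin

\begin{proposition}\label{p:glue}
Let $v',g'$ be continuous $\cF$-adapted fields on $B_5$ with $Lv'=M_\xi(v')+g'$ there.
Assume that $v'-u$ and $g'$ are $\cO(\eps)$ on $B_5$. Then there is an $\eps$-modification
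for $\xi$ that equals $(v',g')$ on $B_2$.
\end{proposition}

\Pf Let $d=v'-u$ and $w=u+\theta d$. Leibniz's rule gives
$Lw=M_\xi(w)+\theta g'-\nu$ with
\[
\nu=M_\xi(w)-(1-\theta)M_\xi(u)-\theta M_\xi(v')
-(\partial_t\theta+\partial_x^2\theta)\,d+2\partial_x(d\,\partial_x\theta).
\]
Thus $\nu=H_0+H_1\xi+\partial_xH_2$, where the $H_i$ are continuous, adapted, bounded by
$C|d|$, and supported in the closure $S$ of $\{0<\theta<1\}$. Since $\partial_xK_r$ and
$\partial_xR_r$ are integrable, \eqref{eq:conv} shows that $K_r*\nu$ and $R_r*\nu$ are
continuous, adapted and $\cO(\eps)$. Apply Proposition~\ref{p:corr} with $g_0=\theta g'$,
and note that $S_{2r}\subset B_7\setminus B_2$.\fin

\subsection{Removal of the drift.}

Let $(w,g)$ be an $\eps$-modification for $\eta$. We set $\gamma=\sigma(w)^{-1}g$ at the
points where $\sigma(w)$ is invertible and $|\sigma(w)^{-1}g|\le\eps^{1/2}$, and
$\gamma=0$ elsewhere. This field is predictable and vanishes outside $B_{10}$. Therefore
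\begin{equation}\label{eq:weight}
\cE=\exp\Bigl(-\int\gamma\cdot d\eta-\frac12\int|\gamma|^2\Bigr)
\quad\text{satisfies}\quad\E\,\cE=1,\quad\|\cE-1\|_p\le C_p\,\eps^{1/2}.
\end{equation}

\begin{proposition}\label{p:girs}
Let $\hat D^a_{z'}$ be the data of the pair $(w,\eta+\gamma)$. For $|z'-z|<r$, $|F|\le1$
and every $N$,
\[
\bigl|\E F(D^a_{z'},Y)-\E\bigl[\cE\,F(\hat D^a_{z'},Y)\bigr]\bigr|\le C_N\,\eps^N.
\]
\end{proposition}

\Pf Let $e=g-\sigma(w)\gamma$. By Markov's inequality and Lemma~\ref{l:sing}, the
following holds outside an event of probability $O(\eps^N)$ for all $N$: we have
$|w-u|+|g|\le\eps^{3/4}$ everywhere, and the least singular value of $\sigma(u)$ is at least
$2\eps^{1/4}$ on $B_{10}$. For small $\eps$, this implies that $e=0$ everywhere.

Next, $w$ satisfies \eqref{eq:mild} with the noise $\eta$ and the additional drift $g$.
Indeed, given $\phi\in C_c^\infty(Q)$, the function $\psi=\int\phi(z'')\Gamma(z'',\cdot)dz''$
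is smooth in $Q$ and $L^*\psi=\phi$. Both sides of $L(w-u)=M_\eta(w)-M_\xi(u)+g$ are
supported in $\overline{B_{10}}$, so we may test this identity on $\psi$. The stochastic
Fubini theorem and \eqref{eq:mild} give the claim almost everywhere, and then everywhere by
continuity in $L^2(\Omega)$.

By Girsanov's theorem, $\hat\eta=\eta+\gamma$ is a white noise for the same filtration
under $\Pp^*=\cE\Pp$, and the law of $u_0$ is unchanged. Let $u^*$ be the solution of
\eqref{eq:mild} driven by $\hat\eta$. Under $\Pp^*$, the pair $(u^*,\hat\eta)$ has the law
that $(u,\xi)$ has under $\Pp$. The field $w$ solves the same equation as $u^*$, with the
additional drift $e$.

Let $\Omega_t$ be the event that $e=0$ almost everywhere up to time $t$. These events are
adapted and decreasing. For large $c$, the function
\[
q(t)=\sup_x\,e^{-c|x|}\,\E^*\bigl[1_{\Omega_t}|(w-u^*)(t,x)|^2\bigr]
\]
is locally bounded, because $\cE\in L^2$. On $\Omega_t$, the integrands at time $s\le t$
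may be multiplied by $1_{\Omega_s}$. The Gaussian bound on $\Gamma$ then gives
$q(t)\le C\int_0^t(t-s)^{-1/2}q(s)\,ds$ for bounded $t$, whence $q=0$. So $w=u^*$ on the
event $\{e\equiv0\}$, whose complement has $\Pp^*$-probability $O(\eps^N)$ by the
Cauchy--Schwarz inequality. Finally, the exterior data of $(w,\hat\eta)$ are $Y$.\fin

\subsection{The Ward property for the stochastic heat equation.}

\begin{theorem}\label{th:ward}
The solution of \eqref{eq:she} has the Ward property with $\delta=1/72$.
\end{theorem}

\Pf Let $\eps=|h|^{1/18}$ and take $(v,g^1)$ from Proposition~\ref{p:twisted}. Let
$\gamma^1$ and $\cE_1$ be the associated shift and weight, and let $X$ be the data of
$(v,\txi+\gamma^1)$ on $B(z,a)$.

Put $v'=v(\cdot-h)$ and $g'=g^1(\cdot-h)$. These fields are $\cF$-adapted, since
$\cG_{t-h_0}\subset\cF_t$. As $B_5-h\subset B_7$, Lemma~\ref{l:filt} shows that
$Lv'=M_\xi(v')+g'$ on $B_5$. By \eqref{eq:holder} and Kolmogorov's criterion,
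$u(\cdot-h)-u=\cO(|h|^{1/8})$ on $B_5$, so $v'-u=\cO(\eps)$ there.
Proposition~\ref{p:glue} provides an $\eps$-modification $(w,g^2)$ for $\xi$, with shift
$\gamma^2$ and weight $\cE_2$. On $B(z+h,a)\subset B_2$ we have
\[
w=v(\cdot-h),\qquad\xi+\gamma^2=(\txi+\gamma^1)(\cdot-h).
\]
Hence the data of $(w,\xi+\gamma^2)$ near $z+h$ are again $X$. Two applications of
Proposition~\ref{p:girs} give
\begin{equation}\label{eq:identity}
\E F(D^a_{z+h},Y)-\E F(D^a_z,Y)=\E\bigl[(\cE_2-\cE_1)F(X,Y)\bigr]+O(|h|^N).
\end{equation}

We claim that $X$, $\cE_1$ and $\cE_2$, as families indexed by $z$, are $a'$-local. They
are built from the restrictions of $u$ and $\xi$ to $B_{12}$, by operations that do not
depend on $z$ in coordinates centred at $z$. These operations are the twist
\eqref{eq:twist}, which preserves $L^2(B_{12})$, translation by $h$, pointwise Borel maps,
Lebesgue integrals, limits in probability, and stochastic integrals of predictable
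integrands vanishing outside $B_{10}$. Only the last one needs a comment. On each square of
a dyadic grid centred at $z$, replace the integrand by its mean over the square that
precedes it in time. This turns the integral into a finite sum of $a'$-local variables,
and these sums converge to it in $L^2(\Omega)$. The claim follows.

Let $T=\eps^{-1/4}(\cE_2-\cE_1)$ if this number lies in $[-1,1]$, and $T=0$ otherwise. By
\eqref{eq:weight}, for every $p$,
\[
\E\bigl|\cE_2-\cE_1-\eps^{1/4}T\bigr|\le\eps^{-(p-1)/4}\,\E|\cE_2-\cE_1|^p\le C_p\,\eps^{p/4}.
\]
By locality, there is a Borel function $|F'|\le1$ with $T\,F(X,Y)=F'(D_z^{a'},Y)$ for all
$z\in Z$. Now \eqref{eq:identity} becomes \eqref{eq:ward}.\fin

\section{Proof of the main results.}\label{s:proof}

\Pfof{Theorem~\ref{th:law}} By Theorem~\ref{th:ward}, we may apply
Theorem~\ref{th:crit}\,(i) and (ii) to $V_j=u$. This family is $a$-local for every $a>0$,
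and the corresponding sets $\cU$ exhaust $\cU_n$ as $a\to0$.\fin

\begin{remark}\label{r:sharp}
For $m=1$, $I=\R$, $b=0$, $\sigma=1$ and $u_0=0$, one has
\[
\E\,u(t,x)u(t',x')=\frac12\int_{|t-t'|}^{t+t'}G(s,x-x')\,ds.
\]
This function is not differentiable at any point of the diagonal. Nor is it analytic at
$t=t'$, $x\ne x'$, since $G(s,x-x')$ is flat at $s=0$. Finally, some non-degeneracy is
needed in Theorem~\ref{th:law}: for $\sigma=0$ and deterministic $u_0$, the measure
$\mu_z$ is a moving Dirac mass.
\end{remark}

\Pfof{Theorem~\ref{th:weyl}} Apply Theorem~\ref{th:crit}\,(iii) to $V_1=f(u)$ and let
$a\to0$. The smooth versions agree almost surely where their domains overlap.\fin

\Pfof{Theorem~\ref{th:dens}} (a) Let $\phi(z,\omega)=\E e^{i\omega\cdot u(z)}$. By
Theorem~\ref{th:law}, each $z$-derivative of $\phi$ is locally bounded, uniformly in
$\omega$. By Theorem~\ref{th:morien}, $\phi$ decays rapidly in $\omega$, locally uniformly
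in $z$. The interpolation inequality
$\|\phi\|_{C^k}\le C\|\phi\|_{C^0}^{1/2}\|\phi\|_{C^{2k}}^{1/2}$ on balls shows that all
$z$-derivatives decay rapidly as well. Fourier inversion concludes.

(b) In the KPZ case, $e^\beta u$ is also a solution, and all our constants are uniform for
$\beta$ in a bounded interval. Let $D^a_{z,\beta}$ be the data of $(e^\beta u,\xi)$. For
small $\alpha>0$, apply Proposition~\ref{p:glue} to this solution with
$v'=e^{\beta+\alpha}u$, $g'=0$ and $\eps=\alpha$. The resulting shift vanishes on $B_2$, and
$Y$ is a function of the exterior data of $e^\beta u$. So Proposition~\ref{p:girs} gives
\[
\E F(D^a_{z,\beta+\alpha},Y)-\E F(D^a_{z,\beta},Y)
=\E\bigl[(1-\cE)F(D^a_{z,\beta+\alpha},Y)\bigr]+O(\alpha^N).
\]
As in the proof of Theorem~\ref{th:ward}, the pair $(\cE,D^a_{z,\beta+\alpha})$ is one and
the same Borel function of $D^{a'}_{z,\beta}$ for any finite set of values of $\beta$, and
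we may truncate $1-\cE$ at $\alpha^{1/4}$. Hence \eqref{eq:ward}, and with it
\eqref{eq:diff}, also holds for increments of $\beta$.

The proof of Theorem~\ref{th:crit}\,(i) now shows that the law of
$(\log u(z_j)+\beta_j)_{j\le n}$ is $C^\infty$ in total variation, jointly in
$\uz\in\cU_n$ and $\beta\in\R^n$. Evaluate it on $(-\infty,0]^n$ with $\beta=-y$. The
distribution function of $(\log u(z_j))_j$ is thus $C^\infty$ in $(\uz,y)$, and so is its
derivative $\partial_{y_1}\cdots\partial_{y_n}$, which is the density.

For $u_0=\delta_0$, restart the equation at a positive time before all the $t_j$. The
required moment bounds and \eqref{eq:nondeg} hold by Appendix~\ref{app:comp}.\fin

\section{Extension to the dynamical $\Phi^4_3$ model.}\label{s:ext}

In this section $Q=(0,\infty)\times\T^3$, $L=\partial_t-\Delta$, and $\xi$ is a real white
noise on $\R\times\T^3$. Let $\xi_\lambda$ be its mollification at parabolic scale
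$\lambda$. Let $u_0$ be a random element of the H\"older--Besov space
$\cC^{-3/5}(\T^3)$, independent of $\xi$. For suitable diverging constants $c_\lambda$, to
which any fixed number may be added, the solutions of
\begin{equation}\label{eq:phi4}
Lu_\lambda=-u_\lambda^3+c_\lambda u_\lambda+\xi_\lambda,\qquad u_\lambda(0)=u_0,
\end{equation}
converge in probability to a random distribution $u$ on $Q$. This is due to Hairer
\cite{h2} for short times and to Mourrat and Weber \cite{muw} for all times. We call $u$
the solution driven by $\xi$.

A \emph{local field} is a random distribution $\cV$ on $Q$ with two properties. First, for
some $k$ we have $\|\cV(\phi)\|_p\le C\|\phi\|_{C^k}$ for all $p$, where $C$ depends on $p$
and on a compact set containing the support of $\phi$. Second, $\cV(\phi(\cdot-z))$ is
$a$-local whenever $\phi\in C_c^\infty(B(0,a))$. Examples are $u$, its renormalized square
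$\lim(u_\lambda^2-c'_\lambda)$, and all their derivatives (see the end of
Appendix~\ref{app:chart}).

\begin{theorem}\label{th:phi4}
The pair $(u,\xi)$ has the Ward property, so that Theorem~\ref{th:crit} applies to it. If
$\cV_1,\dots,\cV_n$ are local fields, then the distribution
$\E[\cV_1(z_1)\cdots\cV_n(z_n)]$ is a $C^\infty$ function on $\cU_n$. For every open
$W\subset Q$, the distribution $\E[\cV_1|\cH_W]$ is almost surely a $C^\infty$ function on
$W$.
\end{theorem}

The proof uses a change of unknown that turns \eqref{eq:phi4} into an equation with
classical products. It is a local version of the exponential transformation of Jagannath
and Perkowski \cite{jp}. Let $\cC^\alpha$ now denote the parabolic H\"older--Besov spaces on
space-time, with norms $\|\cdot\|_{(\alpha)}$. We keep the notation of
Subsections~\ref{ss:frame} and~\ref{ss:twist}. A tilde marks objects built from $\txi$
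instead of $\xi$.

\begin{lemma}\label{l:chart}
There is a universal $\delta_1\in(0,1/10]$ with the following property. For every
$p<\infty$ there are random distributions $u^0$, $J$ and
$\Xi=(\mathsf B,\mathsf A_0,\dots,\mathsf A_3)$, with $J$ continuous and positive,
$\mathsf B\in\cC^{-1/10}_{\rm loc}$ and $\mathsf A_i\in\cC^{-3/5}_{\rm loc}$, such that:

\noindent{\rm(a)} They are limits in probability of smooth fields whose value at $z'$ is a
fixed function of the restriction of $\xi_\lambda(z'+\cdot)$ to
$\{t\le0\}\cap B(0,r/2)$.

\noindent{\rm(b)} We have $u=u^0+Jf$, where $f\in\cC^{7/5}_{\rm loc}(Q)$ solves
\[
Lf=\cN(f):=\mathsf B\cdot\nabla f+\sum_{i=0}^3\mathsf A_if^i.
\]
On compact subsets of $Q$, the quantities $\|\Xi\|$, $\|f\|_{(7/5)}$ and $\sup J$ have
finite $p$-th moments.

\noindent{\rm(c)} On $B_{11}$, the quantity $\|\tilde\Xi-\Xi\|$ has $L^p(\Omega)$ norm at
most $C|h|^{\delta_1}$.

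\noindent{\rm(d)} Let $\gamma$ be bounded, predictable and supported in
$\overline{B_{10}}$. Consider the event that some $\hat f\in\cC^{6/5}_{\rm loc}(Q)$ equals
$f$ outside $B_{10}$ and solves $L\hat f=\cN(\hat f)+\gamma/J$. Almost surely on this event,
the solution driven by $\xi+\gamma$ is $u^0+J\hat f$. The same holds with
$\txi,\tilde\cN,\tilde J,\tilde u^0$ in place of $\xi,\cN,J,u^0$.
\end{lemma}

The lemma is proved in Appendix~\ref{app:chart}. By (a), the triple
$(\tilde u^0,\tilde J,\tilde\Xi)$ is $\cG$-adapted. It equals $(u^0,J,\Xi)$ outside $B_9$,
and $(u^0,J,\Xi)(\cdot+h)$ on $B_6$.

\medskip
\Pfof{Theorem~\ref{th:phi4}} Fix $N$. Put $\eps=|h|^{\delta_1}$ and
$\Lambda=\eps^{-1/40}$, and apply Lemma~\ref{l:chart} with $p=80N/\delta_1$. Let $\Omega_*$
be the event that, on $B_{11}$,
\[
\|\Xi\|,\ \|\tilde\Xi\|,\ \|f\|_{(7/5)},\ \sup J,\ \sup\tilde J\ \le\ \Lambda,
\qquad\|\tilde\Xi-\Xi\|\le\Lambda\eps.
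\]
Its complement has probability $O(|h|^{2N})$. In Steps 1 and 2 we argue pathwise on
$\Omega_*$, for small $h$.

\emph{Step 1: correction.} Suppose that $Lw=\cN(w)+g_0-\nu$, where
$\|w\|_{(6/5)}\le2\Lambda$ on $B_{11}$, $\nu$ is supported in $\overline{B_9}$, and
$\|\nu\|_{(-3/5)}\le1$. Run the scheme \eqref{eq:scheme} with $\cN$ in place of $M_\eta$
and with $r_j=2^{-j}\Lambda^{-16}$. The kernels $R_\rho$ and
$\rho^{-2}(K_\rho-K_{\rho/2})$ are $L^1$-normalized parabolic rescalings of fixed test
functions. Summing over dyadic scales, we get
\[
\|K_\rho*\nu\|_{(6/5)}\le C\rho^{1/5}\|\nu\|_{(-3/5)},\qquad
\sup|R_\rho*\nu|\le C\rho^{-3/5}\|\nu\|_{(-3/5)}.
\]
In each product occurring in $\cN$, the sum of the regularities is positive. Hence $\cN$ is
$C\Lambda^3$-Lipschitz from the ball of radius $3\Lambda$ of $\cC^{6/5}$ to $\cC^{-3/5}$. By
induction, the $w_j$ stay in this ball and
\[
\|\nu_{j+1}\|_{(-3/5)}\le C\Lambda^{3-16/5}\,2^{-j/5}\|\nu_j\|_{(-3/5)}
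\le2^{-1-j/5}\|\nu_j\|_{(-3/5)}.
\]
This decay is faster than exponential. So the scheme converges to a solution of
$L\hat w=\cN(\hat w)+g$, with
\begin{equation}\label{eq:corr3}
\|\hat w-w\|_{(6/5)}\le\|\nu\|_{(-3/5)},\qquad
\sup|g-g_0|\le C\Lambda^{10}\|\nu\|_{(-3/5)}.
\end{equation}
Both differences are supported within distance $2\Lambda^{-16}<r$ of the support of $\nu$.
The same applies to $\tilde\cN$.

\emph{Step 2: the two modifications.} First use $\tilde\cN$, with $w=f$, $g_0=0$ and
$\nu=\tilde\cN(f)-\cN(f)$, whose norm is at most $C\Lambda^4\eps$. Call the result
$(v,g^1)$. On $B_5$, the function $v'=v(\cdot-h)$ solves $Lv'=\cN(v')+g^1(\cdot-h)$, and
$d=v'-f$ satisfies
\[
\|d\|_{(6/5)}\le C\Lambda^4\eps+C|h|^{1/10}\|f\|_{(7/5)}\le C\Lambda^4\eps.
\]
Next use $\cN$, with $w=f+\theta d$, $g_0=\theta g^1(\cdot-h)$ and
\[
\nu=\cN(w)-(1-\theta)\cN(f)-\theta\cN(v')-d\,L\theta+2\nabla\theta\cdot\nabla d.
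\]
This $\nu$ is supported in $B_5\setminus B_4$ and has norm at most $C\Lambda^7\eps$. Call
the result $(\hat w,g^2)$. It equals $(v,g^1)(\cdot-h)$ on $B_2$. By \eqref{eq:corr3}, the
functions $\gamma^1=\tilde Jg^1$ and $\gamma^2=Jg^2$ are bounded by
$C\Lambda^{18}\eps\le\eps^{1/2}$.

\emph{Step 3: change of measure.} We must define $\gamma^1$ and $\gamma^2$ outside
$\Omega_*$, in a predictable and local way. Any finite number of iterations makes sense
without a smallness condition. Let $(v_l,g^1_l)$ be the iterates of the first scheme; they
are continuous and $\cG$-adapted. Let $g^2_{l,j}$ be the iterates of the second scheme when
$(v_l,g_l^1)$ is substituted for $(v,g^1)$ in its input; they are continuous and
$\cF$-adapted. At each point, set
\[
\gamma^1=\lim_l\tilde Jg^1_l,\qquad\gamma^2=\lim_j\lim_lJg^2_{l,j},
\]
with the value $0$ if a limit fails to exist or if the result exceeds $\eps^{1/2}$ in
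modulus. These fields are predictable and supported in $\overline{B_{10}}$. They agree with
those of Step 2 on $\Omega_*$, because each iterate depends continuously on the input.

Define $\cE_1$ and $\cE_2$ by \eqref{eq:weight}, from $(\gamma^1,\txi)$ and
$(\gamma^2,\xi)$. Let $X$ be the coordinatewise limit of the data of
$(\tilde u^0+\tilde Jv_l,\txi+\gamma^1)$ on $B(z,a)$, with $0$ where there is no limit. By
Lemma~\ref{l:chart}\,(a), the restrictions to $B_{11}$ of $u^0,J,\Xi$, of their twisted
versions, and of $f=(u-u^0)/J$ are $a'$-local. Hence so are $X$, $\cE_1$ and $\cE_2$.

By Lemma~\ref{l:chart}\,(d), the following holds on $\Omega_*$. The solution driven by
$\txi+\gamma^1$ has data $X$ near $z$. The solution driven by $\xi+\gamma^2$ has data $X$
near $z+h$. Both have exterior data $Y$. Under $\cE_1\Pp$ and $\cE_2\Pp$ respectively, each
of them has, together with its noise, the law of $(u,\xi)$. Since
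$\E[\cE_i1_{\Omega_*^c}]=O(|h|^N)$, we obtain \eqref{eq:identity}. The last paragraph of the
proof of Theorem~\ref{th:ward} then gives the Ward property with $\delta=\delta_1/4$.

\emph{Step 4: local fields.} Let $P$ be a high power of the Laplacian in all four
variables. Cutting off its fundamental solution, we write $\delta_0=P\phi'+\phi''$ with even
functions $\phi',\phi''\in C_c^k(B(0,a))$. For a local field $\cV$, the families
$V'(z)=\cV(\phi'(\cdot-z))$ and $V''(z)=\cV(\phi''(\cdot-z))$ are defined by continuity.
They are $a$-local, their moments are locally bounded, and $\cV=PV'+V''$. The remaining
assertions follow from Theorem~\ref{th:crit}\,(ii) and (iii), on letting $a\to0$.\fin

\appendix
\section{Elementary verifications.}\label{app:comp}

The first lemma is a classical characterization of smoothness.

\begin{lemma}\label{l:diff}
Let $\phi$ map an open subset of $\R^d$ to a Banach space, and let $\delta>0$. Suppose that
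$\|\Delta^k_{se}\phi\|\le C_ks^{k\delta}$ locally uniformly, for all $k\ge1$, all vectors $e$
of the canonical basis, and small $s>0$. Then $\phi$ is $C^\infty$. If the Banach space is
$L^1(\Omega)$, then $\phi$ has a version with $C^\infty$ paths.
\end{lemma}

\Pf The case $k=1$ shows that $\phi$ is continuous. Take $\rho\in C_c^\infty(0,1)$ with
integral $1$, and set
\[
A_{\lambda,e}\phi=\phi-(-1)^k\int\rho(s)\,\Delta^k_{\lambda se}\phi\,ds,\qquad
A_\lambda=\prod_eA_{\lambda,e}.
\]
The untranslated term cancels in $A_{\lambda,e}$. So $A_\lambda$ is the convolution with a
fixed test function rescaled to size $\lambda$. The factors commute and are uniformly
bounded, whence $\|\phi-A_\lambda\phi\|\le C\lambda^{k\delta}$ locally. From
\[
A_\lambda\phi-A_{\lambda/2}\phi
=A_\lambda(\phi-A_{\lambda/2}\phi)-A_{\lambda/2}(\phi-A_\lambda\phi)
\]
we see that the derivatives of order $l$ of the left side are $O(\lambda^{k\delta-l})$.
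Summing over dyadic $\lambda$ shows that $\phi\in C^l$ for $l<k\delta$, and $k$ is arbitrary.

In the case of $L^1(\Omega)$, choose jointly measurable versions of all derivatives of
$\phi$. By Fubini's theorem, they are almost surely locally integrable and equal to the
distributional derivatives of the path. Sobolev's embedding gives a smooth field equal to
$\phi$ almost everywhere. It is a version of $\phi$, since both are continuous in
probability.\fin

\begin{lemma}\label{l:sing}
Let $u$ solve \eqref{eq:she} and let $s(z)$ be the least singular value of $\sigma(u(z))$.
For each closed ball $S\subset Q$ and each $N$, we have
$\Pp(\inf_Ss<\lambda)\le C_N\lambda^N$.
\end{lemma}

\Pf By \eqref{eq:holder} and Kolmogorov's theorem, the $1/8$-H\"older constant of $s$ on
$S$ has all moments. If it is at most $1/\lambda$ and $\inf_Ss<\lambda$, then $s<2\lambda$ at
one of the $O(\lambda^{-32})$ points of a $\lambda^{16}$-net of $S$. We conclude by
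\eqref{eq:nondeg} and Markov's inequality.\fin

We finally check \eqref{eq:nondeg} in the KPZ case. Write the solution with datum
$\delta_y$ as $G(t,x-y)\,\Theta(t,x;y)$. All positive and negative moments of $\Theta$ are
bounded, uniformly in $x$, $y$ and bounded $t$ (see \cite{ajrs,hl}). This settles the narrow
wedge. In general, $u(t,x)=\int G(t,x-y)\Theta(t,x;y)u_0(y)\,dy$. Keeping only
$y\in[0,1]$, and using Jensen's inequality and independence, we get
$\E u(t,x)^{-p}\le C\int_0^1\E u_0(y)^{-p}dy$ on compact subsets of $Q$.

\section{A local change of unknown for $\Phi^4_3$.}\label{app:chart}

We prove Lemma~\ref{l:chart}, using the notation of \cite{h2}. Fix a non-anticipative
kernel that equals $G$ near the origin, is smooth elsewhere, is supported in $B(0,1)$, and
annihilates polynomials of parabolic degree at most $3$. Let $K$ be its parabolic rescaling
to range $\ell\le r/8$. The symbol $\Psi$ represents $K*\xi$ and has degree $-1/2-\kappa$,
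with a fixed small $\kappa\le1/100$. We denote by $\cI$ the abstract integration map, by
$\cK$ the integration operator on modelled distributions, and by $\cR$ the reconstruction.
We rely on the following results.

\begin{itemize}
\item[(R1)] \cite[Theorems 10.7 and 10.22]{h2}. The renormalized models $\mathsf Z_\lambda$
built from $\xi_\lambda$ converge to a model $\mathsf Z$. On compact sets, the norm of
$\mathsf Z$ has all moments, and its distance to $\mathsf Z_\lambda$ is
$O(\lambda^\vartheta)$ in every $L^p(\Omega)$, with $\vartheta>0$ independent of $\ell$.
\item[(R2)] \cite[Theorems 3.10, 4.7 and 5.12]{h2}. Products, $\cK$ and $\cR$ are bounded and
locally Lipschitz, jointly in the modelled distributions and the model. The constants
produced by the proofs are polynomials in the norms involved.
\item[(R3)] \cite[Theorem 7.8, Corollary 7.12 and Section 9]{h2}. We have $u=\cR\bU$, where
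$\bU$ is the unique solution of the abstract fixed point problem with nonlinearity
$-\bU^3+\mathsf m\bU$. The constant $\mathsf m$ depends on $\ell$. Likewise, $u_\lambda$
corresponds to $\mathsf Z_\lambda$ and to constants $\mathsf m_\lambda\to\mathsf m$. Before
explosion, the solution depends continuously on the model, on $\mathsf m$, and on an
additive term in the fixed point problem.
\item[(R4)] \cite{mow}. On compact subsets of $Q$, the supremum of $|u-K*\xi|$ has all
moments, whatever the initial datum.
\end{itemize}

\emph{Coherent expansions.} We call an element of $\mathcal D^{7/5}$ \emph{coherent} if it
has the form
\[
\Psi+\varphi\mathbf 1-\cI(\Psi^3)-3\varphi\,\cI(\Psi^2)+\varphi'\cdot\mathbf X,
\]
where $\mathbf X$ stands for the spatial monomials. The solution $\bU$ is coherent. If $\bU'$
is coherent, then $\bU'^3=\Psi^3+3\varphi\Psi^2$ up to terms of degree at least
$-1/2-5\kappa$. Hence $\bU'-\Psi+\cK(\bU'^3)$ is polynomial below degree $7/5$, and its
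reconstruction lies in $\cC^{7/5}$. Applying $L$, and recalling that $LK-\delta_0$ is smooth,
we find
\begin{equation}\label{eq:res}
{\rm Res}(\bU'):=L\cR\bU'+\cR(\bU'^3)-\mathsf m\cR\bU'-\xi\ \in\ \cC^{-3/5}_{\rm loc}.
\end{equation}

Let $\Upsilon=K*\cR(\Psi^2)\in\cC^{1-2\kappa}$ and $J=e^{-3\Upsilon}$. By Taylor's formula,
$\bJ^{\pm1}=J^{\pm1}(\mathbf 1\mp3\cI(\Psi^2))$ belongs to $\mathcal D^{7/5}$. Discarding terms
of degree above $7/5$, we set
\[
\bU_0=\Psi-\cK\Psi^3+3\,\bJ\,\cK\bigl(\Psi^2\,\bJ^{-1}\,\cK\Psi^3\bigr),\qquad u^0=\cR\bU_0.
\]
Let $\varphi_1$ and $\varphi_2$ be the $\mathbf 1$-coefficients of $\cK\Psi^3$ and of the last
term. The $\cI(\Psi^2)$-coefficient of $\bU_0$ is $3\varphi_1-3\varphi_2$, so $\bU_0$ is
coherent. For any coherent $\bU'$, the product $\bJ^{-1}(\bU'-\bU_0)$ is polynomial. Thus the
coherent elements are exactly the $\bU_0+\bJ f$, where $f\in\cC^{7/5}_{\rm loc}$ is identified
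with its Taylor jet.

\emph{The equation.} Multiplication by $f$ commutes with $\cR$, and
$L(Jf)=fLJ+JLf-2\nabla J\cdot\nabla f$. Both facts are clear for the smooth models, and they
pass to the limit because the sum of the regularities is positive in each product. Expanding
the cube, we obtain distributions $\mathsf a_i$, independent of $f$, such that
\[
{\rm Res}(\bU_0+\bJ f)=J\,Lf-2\nabla J\cdot\nabla f+\sum_{i=0}^3\mathsf a_if^i.
\]
Taking four constant values of $f$ in \eqref{eq:res} shows that
$\mathsf a_i\in\cC^{-3/5}_{\rm loc}$. With $\mathsf B=-6\nabla\Upsilon$ and
$\mathsf A_i=-\mathsf a_i/J$, this reads
\begin{equation}\label{eq:chart}
{\rm Res}(\bU_0+\bJ f)=J\,\bigl(Lf-\cN(f)\bigr).
\end{equation}
For the model $\mathsf Z_\lambda$, reconstruction is pointwise evaluation. All these objects
are then obtained from $\xi_\lambda$ by pointwise operations, derivatives, and at most three
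nested convolutions with $K$. This proves (a).

\emph{Moments.} By (R2), the norm of $\Xi$ and its Lipschitz constant with respect to the
model are bounded by a polynomial, of degree independent of $\ell$, in the model norms and in
$\exp\sup|\Upsilon|$. By scaling, the supremum of $|\Upsilon|/\ell$ over a parabolic ball of
radius $\ell$ has a law that does not depend on $\ell$, for small $\ell$. This law has an
exponential tail, since $\Upsilon$ lies in the second Wiener chaos. On any compact set,
$\exp\sup|\Upsilon|$ therefore has finite moments up to order $c/\ell$. We fix $\ell$ small in
terms of $p$. This gives the moments of $\|\Xi\|$ and $\sup J$, and by (R4) those of $\sup|f|$,
to as high an order as we need.

Let $\Lambda\ge1$ bound $\|\Xi\|$ and $\sup|f|$ on a ball. Let $B'\subset B''$ be smaller
concentric balls whose radii differ by $\rho$. We use the interior Schauder estimate, the bound
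$\|f^i\|_{(6/5)}\le C\sup|f|^{i-1}\|f\|_{(6/5)}$, the interpolation inequality
$\|f\|_{(6/5)}\le C\sup|f|^{1/7}\|f\|_{(7/5)}^{6/7}$, and Young's inequality. For a universal
$M$, they give
\[
\|f\|_{(7/5),B'}\le C\rho^{-M}\Lambda^3\bigl(1+\|f\|_{(6/5),B''}\bigr)
\le\tfrac12\|f\|_{(7/5),B''}+C\rho^{-7M}\Lambda^{22}.
\]
The usual iteration over radii absorbs the first term on the right. Hence $\|f\|_{(7/5)}$ is
locally bounded by $C\Lambda^{22}$, which completes (b).

\emph{Stability under the twist.} Since $\txi$ is a white noise, (R1) applies to it too. The
model $\mathsf Z_\lambda$ is a polynomial expression in $\xi_\lambda$ and in the
renormalization constants, which are $O(\lambda^{-1})$. On compact sets and for a universal $M$,
the smooth Gaussian fields $\xi_\lambda$ and $\txi_\lambda$ are $\cO(\lambda^{-M})$. Their
difference is $\cO(|h|\lambda^{-M})$, because $\|(U-1)\phi\|_{L^2}\le C|h|\,\|\phi\|_{C^1}$.
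After enlarging $M$, the distance between $\mathsf Z$ and $\tilde{\mathsf Z}$ is thus at most
$C(\lambda^\vartheta+|h|\lambda^{-M})$ in every $L^p(\Omega)$. Choosing
$\lambda=|h|^{1/(M+\vartheta)}$ and using the Lipschitz bound above, we get (c).

\emph{Shifted noise.} The law of $\xi+\gamma$ is equivalent to that of $\xi$, so the solution
driven by $\xi+\gamma$ is well defined. It is the limit of the solutions of \eqref{eq:phi4} with
noise $\xi_\lambda+\gamma_\lambda$. These are the reconstructions of the abstract solutions for
the model $\mathsf Z_\lambda$, with the jet of $G*\gamma_\lambda$ as additive term. This term
converges to the jet of $G*\gamma$ in $\cC^{3/2}$.

On the event in (d), Schauder's estimate gives $\hat f\in\cC^{7/5}_{\rm loc}$. By
\eqref{eq:chart}, the coherent element $\hat\bU=\bU_0+\bJ\hat f$ satisfies
${\rm Res}(\hat\bU)=\gamma$, and it equals $\bU$ for small times. Its image under the fixed
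point map with additive term $G*\gamma$ has the same non-polynomial part as $\hat\bU$, by
coherence. It also has the same reconstruction, by Duhamel's formula. A polynomial modelled
distribution with zero reconstruction vanishes, so $\hat\bU$ is a global fixed point. By (R3),
the approximating solutions converge to $\cR\hat\bU=u^0+J\hat f$. The argument for $\txi$ is
identical, since its model agrees with $\mathsf Z$ for small times. This proves (d).\fin

The renormalized square of $u$ is
$\cR(\bU^2)=\cR(\bU_0^2)+2f\,\cR(\bU_0\bJ)+J^2f^2$, up to an additive constant that depends on
$\ell$. Since $\ell$ may be taken arbitrarily small, this formula, the formula $u=u^0+Jf$, and
the above bounds show that $u$ and its renormalized square are local fields.

\end{document}
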